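\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\newcommand{\uC}{\underline{\mathbb C}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[Pontrjagin classes of Bott manifolds]{A short proof of the invariance of Pontrjagin classes for Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Masuda and Murai showed that Pontrjagin classes are preserved by every graded isomorphism between the integral cohomology rings of Bott manifolds. We give a short proof, which consists of factoring a Jacobian determinant and choosing a cohomology class of least height. Combining these two steps with multiplication of unit quaternions, we also obtain a short proof of the theorem of Choi, Hwang and Jang that every such isomorphism comes from a diffeomorphism.
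\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a closed manifold does not determine its Pontrjagin classes in general, but it may do so in the presence of a large torus action. Petrie \cite{petr73} found this phenomenon for homotopy complex projective spaces, and Masuda and Suh \cite{ma-su08} asked whether cohomology ring isomorphisms between toric manifolds always respect Pontrjagin classes. This note concerns the following family of toric manifolds.

Start with a point $B_0$. For $j=1,\dots,n$, choose a complex line bundle $L_j$ over $B_{j-1}$ and put $B_j=P(\uC\oplus L_j)$, where $\uC$ is the trivial line bundle. The resulting sequence of $\C P^1$-bundles
\begin{equation}\label{eq:tower}
B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0
\end{equation}
is a \emph{Bott tower}, and $B_n$ is a \emph{Bott manifold}. Cohomology is taken with integer coefficients throughout. Our main purpose is to give a simple proof of the following theorem.

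\begin{theo}[Choi--Masuda--Murai \cite{cmm15}]\label{theo:1}
If $B$ and $B'$ are Bott manifolds and $\psi\colon H^*(B)\to H^*(B')$ is a graded ring isomorphism, then $\psi(p(B))=p(B')$, where $p$ denotes the total Pontrjagin class.
\end{theo}

One has $p(B_n)=\prod_j(1+z_j^2)$ for certain classes $z_j$ of degree two. The proof in \cite{cmm15} first shows by induction that $\psi$ permutes the $z_j$ up to rational factors. It then analyzes these factors through a classification of pairs of classes with product zero, replaces both towers by normalized ones, and pairs off the factors different from $\pm1$.

We keep the division into two steps, but each step becomes a single observation. First, $z_1\cdots z_n$ is the Jacobian determinant of the relations of the cohomology ring, so the permutation comes from unique factorization. Second, the ambiguity in the factors is settled by choosing a class of least height among those with a given square and a given reduction mod $2$. No classification of pairs and no change of towers is needed.

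It is also proved in \cite{cmm15} that $\psi$ is induced by a diffeomorphism when $B$ and $B'$ are $\Z/2$-trivial, that is, have the mod $2$ cohomology ring of $(\C P^1)^n$. This hypothesis has since been removed, and our method gives the general statement as well.

\begin{theo}[Choi--Hwang--Jang \cite{chj25}]\label{theo:2}
If $B$ and $B'$ are Bott manifolds, then every graded ring isomorphism $H^*(B)\to H^*(B')$ is induced by a diffeomorphism $B'\to B$.
\end{theo}

Theorem~\ref{theo:2} implies Theorem~\ref{theo:1}, but its proof in \cite{chj25} is not a shorter route. It uses the first step of \cite{cmm15}, the classification of $\Q$-trivial Bott manifolds \cite{ch-ma12}, and Ishida's rigidity theorems for Bott towers \cite{ishi12} and for Hirzebruch surface bundles \cite{ishi24}. We assume none of these results. For general toric manifolds, the cohomology ring does not even determine the homotopy type \cite{fgil26}.

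Section~\ref{sect:2} sets up notation and proves two elementary lemmas. The two observations above are made in Section~\ref{sect:3}, and Theorem~\ref{theo:1} is read off from them in Section~\ref{sect:4}. Section~\ref{sect:5}, which is not needed for Theorem~\ref{theo:1}, proves Theorem~\ref{theo:2}. Section~\ref{sect:6} contains an example and records which ideas come from earlier work.

\section{Cohomology rings of Bott manifolds}\label{sect:2}

Consider the tower \eqref{eq:tower}. Let $\gamma_j$ be the tautological line bundle over $B_j$, and put $x_j=c_1(\gamma_j)$, $\alpha_j=c_1(L_j)$ and $R_j=H^*(B_j)$. By the projective bundle formula \cite{bo-hi58}, $R_{j-1}$ is a subring of $R_j$, and $R_j$ is a free $R_{j-1}$-module with basis $1,x_j$, where $x_j^2=\alpha_jx_j$. Hence $R=R_n$ is torsion free and
\begin{equation}\label{eq:ring}
R=\Z[x_1,\dots,x_n]/(f_1,\dots,f_n),\qquad f_j=x_j^2-\alpha_jx_j.
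\end{equation}
Put $V_j=H^2(B_j)=\Z x_1\oplus\dots\oplus\Z x_j$ and $V=V_n$, so that $\alpha_j\in V_{j-1}$. The \emph{height} $\height(u)$ of $u\in V$ is the least $j\ge0$ with $u\in V_j$. Set
\[
z_j=2x_j-\alpha_j.
\]

\begin{lemm}\label{lemm:p}
$p(B_n)=\prod_{j=1}^n(1+z_j^2)$.
\end{lemm}

\begin{proof}
The tangent bundle along the fibers of $B_j\to B_{j-1}$ is the line bundle $\Hom(\gamma_j,(\uC\oplus L_j)/\gamma_j)$, whose first Chern class is $-z_j$. The tangent bundle of $B_n$ is the sum of the pullbacks of these $n$ line bundles.
\end{proof}

For $u,v\in V$ we write $u\equiv v$ if $u-v\in2V$, and
\[
u\sim v\quad\text{if}\quad u\equiv v\ \text{ and }\ u^2=v^2\text{ in }R.
\]
This equivalence relation depends only on the graded ring $R$. Since $z_j^2-\alpha_j^2=4f_j$, we have
\begin{equation}\label{eq:lower}
az_j\sim a\alpha_j\qquad\text{for all }a\in\Z.
\end{equation}
Thus a nonzero integer multiple of $z_j$ is never of least height in its equivalence class. Finally, put
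\[
E=\{j\mid\alpha_j\equiv0\},\qquad
w_j=\begin{cases}z_j/2&\text{if }j\in E,\\ z_j&\text{if }j\notin E.\end{cases}
\]
Then $w_j$ is a primitive element of $V$ of height $j$, and $w_j^2\in R_{j-1}$ by \eqref{eq:lower}.

\begin{lemm}\label{lemm:ht}
Let $u\in V$.
\begin{enumerate}
\item If $\height(u)=l\ge1$ and $u^2\in R_{l-1}$, then $u\in\Z w_l$.
\item If $j\in E$ and $u\equiv w_j$, then $\height(u)\ge j$. In particular, the classes $w_j$ with $j\in E$ are pairwise distinct mod $2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Write $u=ax_l+v$ with $a\ne0$ and $v\in V_{l-1}$. Then $u^2=a(a\alpha_l+2v)x_l+v^2$, so $2v=-a\alpha_l$, that is, $2u=az_l$. Since $w_l$ is primitive, $u\in\Z w_l$.

(2) The coefficient of $x_j$ in $w_j=x_j-\alpha_j/2$ is $1$, so its coefficient in $u$ is odd.
\end{proof}

\section{Cohomology ring isomorphisms}\label{sect:3}

Let $B$ and $B'$ be Bott manifolds, and identify their cohomology rings by a graded ring isomorphism $\psi$. The two towers have the same height $n$, the rank of $V$. We thus have one ring $R$ with two presentations \eqref{eq:ring}. Objects belonging to the tower of $B'$ are marked with a prime.

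\begin{prop}\label{prop:lines}
$\{\pm w_1,\dots,\pm w_n\}=\{\pm w'_1,\dots,\pm w'_n\}$.
\end{prop}

\begin{proof}
We work in the polynomial ring $\Sym V=\Z[x_1,\dots,x_n]=\Z[x'_1,\dots,x'_n]$. The kernel of $\Sym V\to R$ is generated by the quadratic forms $f_j$ and contains the quadratic forms $f'_i$. Hence $f'_i=\sum_jc_{ij}f_j$ with $c_{ij}\in\Z$. The matrix $(\partial f_i/\partial x_j)$ is triangular with diagonal entries $z_1,\dots,z_n$, and likewise for $B'$. By the chain rule,
\[
z'_1\cdots z'_n=\det\Bigl(\frac{\partial f'_i}{\partial x'_j}\Bigr)
=\det(c_{ij})\,\det\Bigl(\frac{\partial x_i}{\partial x'_j}\Bigr)\,z_1\cdots z_n
\quad\text{in }\Sym V.
\]
The left side is nonzero, and the two determinants on the right are constants. By unique factorization, the linear forms $z'_k$ agree with the $z_j$ up to order and rational factors. The proposition follows because the $w_j$ and $w'_k$ are primitive.
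\end{proof}

\begin{prop}\label{prop:even}
There is a bijection $\tau\colon E\to E'$ such that $w_j\sim w'_{\tau(j)}$ for all $j\in E$.
\end{prop}

\begin{proof}
Let $j\in E$. Among all $u\sim w_j$, choose one for which $\height'(u)$ is least. By Lemma~\ref{lemm:ht}(2), $l=\height(u)\ge j$, so $u^2=w_j^2\in R_{l-1}$. By Lemma~\ref{lemm:ht}(1) and Proposition~\ref{prop:lines}, $u=aw'_k$ for some $k$ and some integer $a$, which is odd because $w_j\not\equiv0$. If $k\notin E'$, then $u=az'_k\sim a\alpha'_k$, against the choice of $u$. Hence
\[
w_j\sim aw'_k\qquad\text{with $k\in E'$ and $a$ odd}.
\]

The same argument with the towers interchanged gives $w'_k\sim bw_i$ with $i\in E$ and $b$ odd. Then $w_i\equiv w'_k\equiv w_j$, so $i=j$ by Lemma~\ref{lemm:ht}(2). Therefore
\[
w_j^2=a^2(w'_k)^2\qquad\text{and}\qquad (w'_k)^2=b^2w_j^2.
\]
As $R$ is torsion free, either both squares vanish or $a^2b^2=1$. In either case $w_j\sim w'_k$.

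So every $j\in E$ has a partner $k\in E'$ with $w_j\sim w'_k$, and by symmetry every $k\in E'$ has a partner in $E$. Partners are unique by Lemma~\ref{lemm:ht}(2).
\end{proof}

\section{Proof of Theorem~\ref{theo:1}}\label{sect:4}

Each $1+w_j^2$ is a unit of $R$, since $w_j$ is nilpotent. So Lemma~\ref{lemm:p} can be written as
\[
p(B)=\prod_{j=1}^n(1+w_j^2)\cdot\prod_{j\in E}\frac{1+4w_j^2}{1+w_j^2}.
\]
The first product is the same for $B$ and $B'$ by Proposition~\ref{prop:lines}, and the second is the same by Proposition~\ref{prop:even}. This proves Theorem~\ref{theo:1}.\qed

\section{Proof of Theorem~\ref{theo:2}}\label{sect:5}

We shall construct equivariant diffeomorphisms between products of $3$-spheres. Regard $S^3$ as the group of unit quaternions $\xi+\eta\qj$ with $\xi,\eta\in\C$, and let $T=\Hom(V,S^1)$. For $a,b\in V$, let $S(a,b)$ be $S^3$ with the $T$-action
\[
t\cdot(\xi+\eta\qj)=t(a)\xi+t(b)\eta\qj.
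\]
For nonzero integers $r,s$ there is a smooth equivariant map
\begin{equation}\label{eq:power}
S(a,b)\to S(ra,sb),\qquad \xi+\eta\qj\mapsto\frac{\xi^r+\eta^s\qj}{|\xi^r+\eta^s\qj|},
\end{equation}
where a negative power means the corresponding positive power of the complex conjugate. When $r=s$ we denote this map by $g\mapsto g^{(r)}$.

For $u\equiv v$ put $S[u,v]=S(\frac{u-v}2,\frac{u+v}2)$. An element $t=e^{2\qi\theta}$ of $T$, where $\theta\in\Hom(V,\R)$, acts on $S[u,v]$ by $g\mapsto e^{\qi\theta(u)}g\,e^{-\qi\theta(v)}$. Consequently, if $g\in S[u,v]$ and $h\in S[v,v']$, then
\begin{equation}\label{eq:rules}
gh\in S[u,v'],\quad g^{-1}\in S[v,u],\quad \qj g\in S[-u,v],\quad g^{(r)}\in S[ru,rv],
\end{equation}
in the sense that the four maps so defined are equivariant.

By \emph{Bott data} on $V$ we mean a sequence of pairs $(z_j,\alpha_j)_{j=1}^n$ in $V$ such that the elements $x_j=(z_j+\alpha_j)/2$ form a basis of $V$ and each $\alpha_j$ lies in the span $V_{j-1}$ of $x_1,\dots,x_{j-1}$. Such data define a Bott tower with $H^2(B_n)=V$. Put
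\[
X_l=\prod_{j=1}^lS[z_j,\alpha_j]=\prod_{j=1}^lS(x_j-\alpha_j,x_j),\qquad X=X_n.
\]
The standard quotient construction \cite[Proposition~3.1]{ci-ra05} says that $T$ acts freely on $X$ with quotient $B_n$; indeed $X$ is the bundle of $n$-tuples of unit vectors in $\gamma_1,\dots,\gamma_n$. Under this identification, $a\in V$ is the first Chern class of the line bundle $(X\times\C)/T$, where $t$ acts on $\C$ by $t(a)^{-1}$.

Call two sets of Bott data on $V$ \emph{equivalent} if their spaces $X$ are equivariantly diffeomorphic. Such a diffeomorphism descends to a diffeomorphism of Bott manifolds which induces the identity on $V$. In particular, equivalent data define the same quotient $R$ of $\Sym V$ and the same relation $\sim$.

\begin{lemm}[cf.\ {\cite[Proposition~3.4]{ishi12}}]\label{lemm:section}
If $a,b\in V_l$ and $ab=0$ in $R$, then there is a smooth equivariant map $X_l\to S(a,b)$.
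\end{lemm}

\begin{proof}
We use induction on $l$. If $a=0$ or $b=0$, then $S(a,b)$ has a fixed point and a constant map will do. This covers $l=0$. Otherwise, by \eqref{eq:power}, we may assume that $a$ and $b$ are primitive. Write $a=rx_l+u$ and $b=sx_l+v$ with $u,v\in V_{l-1}$. Then $ab=0$ means
\[
rs\alpha_l+rv+su=0\qquad\text{and}\qquad uv=0.
\]
The first equation gives $sa\in rV$ and $rb\in sV$, so $r=\pm s$ by primitivity. If $r=s=0$, the induction hypothesis applies. If not, \eqref{eq:power} allows us to change the sign of $b$ and assume $r=s\ne0$. Then $u+v=-r\alpha_l$, and hence
\[
S(a,b)=S[rz_l,v-u],\qquad S(-v,-u)=S[r\alpha_l,v-u].
\]
By induction there is a smooth equivariant map $h\colon X_{l-1}\to S(-v,-u)$. By \eqref{eq:rules}, the map $(g_1,\dots,g_l)\mapsto g_l^{(r)}h(g_1,\dots,g_{l-1})$ is as required.
\end{proof}

\begin{lemm}\label{lemm:moves}
Each of the following operations produces equivalent Bott data.
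\begin{enumerate}
\item Replace $z_j$ by $-z_j$.
\item Replace $\alpha_j$ by any $\beta\in V_{j-1}$ with $\beta\sim\alpha_j$.
\item If $j\in E$ and $\alpha_l=w_j$, move the $l$-th pair to the place just after the $j$-th, and then replace these two pairs $(2w_j,\alpha_j),(w_l,w_j)$ by $(2w_l,\alpha_j),(w_j,w_l)$.
\end{enumerate}
Operations {\rm(1)} and {\rm(2)} do not change the subgroups $V_1,\dots,V_n$.
\end{lemm}

\begin{proof}
In (1) and (2), $x_j$ changes only by a sign and an element of $V_{j-1}$, so we obtain Bott data with the same subgroups $V_i$. For (1) use the diffeomorphism $g_j\mapsto\qj g_j$. For (2), the product of $(\alpha_j-\beta)/2$ and $(\alpha_j+\beta)/2$ vanishes, so Lemma~\ref{lemm:section} gives an equivariant map $h\colon X_{j-1}\to S[\alpha_j,\beta]$. Use the diffeomorphism $g_j\mapsto g_jh(g_1,\dots,g_{j-1})$.

In (3), $l>j$, and $z_l=w_l$ because $\alpha_l\not\equiv0$. Since $\alpha_l\in V_j$, moving the $l$-th pair gives Bott data, and it only permutes the factors of $X$. So assume $l=j+1$. The replacement fixes $x_l=(w_l+w_j)/2$ and changes $x_j$ into
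\[
w_l+\alpha_j/2=2x_l-x_j+\alpha_j.
\]
Thus we again have a basis, $V_j$ is the only one of the $V_i$ that changes, and the new $V_j$ contains $w_l$. So the result is Bott data. By \eqref{eq:rules},
\[
(g_j,g_l)\mapsto\bigl(g_l^{(2)}g_j,\ g_l^{-1}\bigr)
\]
is an equivariant diffeomorphism from $S[2w_j,\alpha_j]\times S[w_l,w_j]$ to $S[2w_l,\alpha_j]\times S[w_j,w_l]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
Identify the cohomology rings of $B$ and $B'$ as in Section~\ref{sect:3}. Since $V$ generates $R$, it suffices to show that the two sets of Bott data on $V$ are equivalent.

We first arrange that the $z_j$ and the $z'_k$ agree. Suppose that $w_j\ne\pm w'_{\tau(j)}$ for some $j\in E$. By Proposition~\ref{prop:lines}, $w'_{\tau(j)}=\pm w_l$ for some $l\ne j$. Then $w_l\sim w_j$, so $l>j$ and $l\notin E$ by Lemma~\ref{lemm:ht}(2). Hence $\alpha_l\sim z_l=w_l\sim w_j$. By operation (2) we may take $\alpha_l=w_j$. Operation (3) then replaces $\pm w_j$ by $\pm w'_{\tau(j)}$ in the set $\{\pm w_i\mid i\in E\}$ and keeps its other members. After finitely many repetitions this set equals $\{\pm w'_k\mid k\in E'\}$. By Proposition~\ref{prop:lines} and operation (1), we may now assume that
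\[
z_j=z'_{\sigma(j)}\qquad(j=1,\dots,n)
\]
for some permutation $\sigma$.

For each $j$, choose $\beta_j\sim z_j$ with $\height(\beta_j)$ least. Then $\height(\beta_j)<j$ by \eqref{eq:lower}. We claim that also $\height'(\beta_j)<k$, where $k=\sigma(j)$. Suppose that $m=\height'(\beta_j)\ge k$. Since $\beta_j\sim\alpha'_k$, we have $\beta_j^2\in R'_{m-1}$, so $\beta_j=aw'_m$ with $a\in\Z$ by Lemma~\ref{lemm:ht}(1). If $m\in E'$, then $a$ is even, for otherwise $\alpha'_k\equiv w'_m$ would contradict Lemma~\ref{lemm:ht}(2). So in every case $\beta_j$ is a nonzero integer multiple of $z'_m=z_{\sigma^{-1}(m)}$. By \eqref{eq:lower}, this contradicts the choice of $\beta_j$, and the claim follows.

We may therefore use operation (2) to replace both $\alpha_j$ and $\alpha'_{\sigma(j)}$ by $\beta_j$, for every $j$. Then $X$ and $X'$ are both $\prod_jS[z_j,\beta_j]$, up to the order of the factors.
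\end{proof}

\section{Concluding remarks}\label{sect:6}

Proposition~\ref{prop:even} is needed because an isomorphism need not permute the classes $\pm z_j$ themselves. Take $n=4$ and
\[
\alpha_1=\alpha_2=0,\qquad\alpha_3=2(x_1+x_2),\qquad\alpha_4=x_3-x_1-x_2=w_3.
\]
Then $E=\{1,2,3\}$ and $w_3^2=w_4^2=2x_1x_2\ne0$. There is an automorphism of $R$ which fixes $x_1,x_2,x_4$ and interchanges $w_3$ and $w_4$. It sends $z_3$ to $2z_4$ and $z_4$ to $z_3/2$, and it is realized by operation (3).

Several ingredients above have earlier sources. Proposition~\ref{prop:lines} is \cite[Proposition~4.1]{cmm15} with a different proof. The transformation rule for Jacobians is classical, and another invariant polynomial, the volume polynomial, is factored for a similar purpose in \cite{fgil26}. Lemma~\ref{lemm:p} and the last assertion of Lemma~\ref{lemm:ht} appear in \cite{cmm15}, and Lemma~\ref{lemm:ht}(1) is the computation used in \cite{ch-ma12} to find the classes of square zero. The least-height choice in Proposition~\ref{prop:even} replaces the case analysis and normalization of \cite[Lemmas~4.1--4.4]{cmm15}. That normalization also lowers heights, and the equation $a^2b^2=1$ has a counterpart in \cite[Section~5]{cmm15}.

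In Section~\ref{sect:5}, the proof of Lemma~\ref{lemm:section} is Ishida's argument \cite{ishi12}, including the description of vanishing pairs from \cite{ch-ma12}, rewritten with quaternions. This notation is customary for biquotients; see for example \cite{devi14}. Operations (1) and (2) and the reordering of factors are also known \cite{ishi12,cmm15,chj25}. The formula in operation (3) takes the place of the study of Hirzebruch surface bundles in \cite{ishi24}.

\end{document}
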